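\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,yhmath,hyperref}
\numberwithin{equation}{section}

\newtheorem*{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}_q}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ca}{\mathscr{C}_R}
\newcommand{\Ea}{\mathscr{E}_A}
\newcommand{\Ol}{\mathscr{O}_\lambda}
\newcommand{\Ur}{U^{\mathrm{res}}}
\newcommand{\Ub}{U^{\mathrm{res}}(\mathfrak{b})}
\newcommand{\Uf}{U_q^{\mathrm{fin}}}
\newcommand{\Dh}{\widehat{\D_{A,L}}}
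\newcommand{\Dl}{\widehat{\D_A^\lambda}}
\newcommand{\Ul}{\widehat{U_A^\lambda}}
\newcommand{\Hf}{\operatorname{Hom}^{\mathrm{fin}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\loc}{Loc}

\begin{document}

\title[Localisation for analytic quantum groups]{Beilinson-Bernstein localisation for analytic quantum groups at all levels and all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a unit, not a root of unity, in a complete discrete valuation ring of characteristic zero. We prove a Beilinson-Bernstein theorem for a cofinal family of Banach completions of the ad-finite part of the quantum group $U_q$, and for its Arens-Michael envelope. There is no condition on the residue characteristic or on the reduction of $q$. For every weight $\lambda$, the global $\lambda$-twisted differential operators on the analytic quantum flag variety form the completed central reduction of the ad-finite part. When this algebra is non-zero, the global section functor is exact if and only if $\lambda$ is dominant, and is an equivalence if and only if $\lambda$ is regular and dominant. This extends a theorem of Dupr\'e, which treats level zero for $|q-1|<1$ under restrictions on the prime.
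\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}\label{motiv}

Throughout, $L$ is a field of characteristic zero, complete for a discrete valuation. We write $R$ for its ring of integers, $\pi$ for a uniformizer and $p$ for the characteristic of $k=R/\pi R$. The quantum parameter is an element $q\in R^\times$ of infinite order.

Ardakov and Wadsley \cite{AW} extended the localisation theorem of Beilinson and Bernstein \cite{BB} to the Banach completions of the algebras $U(\pi^n\mathfrak g)$, $n\geq 0$, for very good $p$. Ardakov \cite{Ar} later removed the condition on $p$ and passed to the limit over the levels $n$, which is the Arens-Michael envelope of $U(\mathfrak g_L)$. For quantum groups there are algebraic localisation theorems due to Backelin-Kremnizer \cite{BK} and Tanisaki \cite{Ta}. The strongest analytic result that we know of is the following. In it, $\widehat{\D_q^\lambda}$ and $\widehat{U_q^\lambda}$ are completions defined by the De Concini-Kac form, and $T_P^k$ is the group of weights which are integral on the toral part of Lusztig's form and send every $K_\mu$ into $1+\pi R$.

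\begin{thm}[{Dupr\'e, \cite[\S1.5]{D1}}]
Suppose that $q\equiv 1\pmod\pi$, that $p$ is odd and very good, and that $\lambda\in T_P^k$ is regular and dominant. Then coherent $\lambda$-twisted $D$-modules on the analytic quantum flag variety are equivalent to finitely generated $\Gamma(\widehat{\D_q^\lambda})$-modules. The natural map $\widehat{U_q^\lambda}\to\Gamma(\widehat{\D_q^\lambda})$ is onto, and it is bijective if $p\nmid|W|$.
\end{thm}

This corresponds to the level $n=0$. The higher levels and the Arens-Michael envelope are left as problems in \cite[\S1.7]{D1}. In this paper we treat both, we remove all the conditions on $p$ and on $q$ modulo $\pi$, and we determine exactly the weights for which localisation holds.

\subsection{Models and analytic quantum $D$-modules}

One first has to decide what the higher levels are. The subalgebra generated by the $\pi^nE_i$, $\pi^nF_i$ and $K_\mu$, which is used in \cite{D2}, is not stable under the adjoint action when $n$ is large. We deform the ad-finite part $\Uf$ instead. Let $\Ur$ be Lusztig's form. A \emph{model} is a finitely generated $R$-subalgebra $A\subseteq \Ur\cap\Uf$ which spans $\Uf$ and satisfies
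\begin{equation}\label{model}
\ad(\Ur)(A)\subseteq A,\qquad \Delta(A)\subseteq \Ur\otimes_RA.
\end{equation}
Models always exist, and multiplying suitable generators of $A$ by $\pi^n$ gives models $A=A_0\supseteq A_1\supseteq\cdots$. The completions in Theorem \ref{motiv} come from one particular model.

Let $\lambda$ belong to $T_P=\Hom(P,L^\times)$, where $P$ is the weight lattice, and let $\chi_\lambda$ be its central character. We put
$$U_q^\lambda=\Uf/(\ker\chi_\lambda),\qquad \Ul=(\widehat A\otimes_RL)/(\ker\chi_\lambda).$$
Using $A$ in place of the De Concini-Kac form, we obtain a category $\coh(\Dl)$ of coherent $\lambda$-twisted $D$-modules on the analytic quantum flag variety, see section \ref{coherent}. Its global section functor $\Gamma$ is represented by an object $\Dl$. We say that $\lambda$ is \emph{bounded on $A$} if it takes integral values on the Harish-Chandra projection of $A$. If this fails, then $\coh(\Dl)$ and $\Ul$ are both zero. Every $\lambda$ is bounded on $A_n$ for large $n$.

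\subsection{General strategy}

The restrictions on $p$ in \cite{D1} come from computing cohomology modulo $\pi$. We never make such a computation. We prove only that the cohomology of an integral $D$-module is finitely generated over $A$. Its $\pi$-torsion is then bounded, and disappears when we complete and invert $\pi$. This use of bounded torsion goes back to Noot-Huyghe \cite{NH} and to \cite{AW, Ar}.

To obtain finite generation we work with all weakly equivariant modules, since the free ones have the cohomology of line bundles. We also need to know that every model is Noetherian, and that the quantum flag variety over $R$ has finite cohomological dimension. Both facts come from normalising sequences, in the manner of \cite[I.8]{BrG} and \cite[\S8]{AZ}. These replace the \v{C}ech complexes of \cite{D1}.

\subsection{Main results}\label{results}

We begin with the global sections.

\begin{thmx}\label{thmA}
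For every model $A$ and every $\lambda\in T_P$, the natural algebra homomorphism $\Ul\to\End(\Dl)=\Gamma(\Dl)$ is an isomorphism.
\end{thmx}

For a root $\alpha$ put $q_\alpha=q^{\langle\alpha,\alpha\rangle/2}$. We call $\lambda$ \emph{dominant} if $(\lambda+\rho)(2\alpha)\notin\{q_\alpha^{-2},q_\alpha^{-4},\ldots\}$ for all $\alpha>0$, and \emph{regular} if $(\lambda+\rho)(2\alpha)\neq 1$ for all $\alpha>0$.

\begin{thmx}\label{thmB}
Let $A$ be a model and let $\lambda\in T_P$ be bounded on $A$. Consider $\Gamma$ as a functor from $\coh(\Dl)$ to finitely generated right $\Ul$-modules.
\begin{enumerate}
\item $\Gamma$ is exact if and only if $\lambda$ is dominant. In that case it induces an equivalence on the quotient category $\coh(\Dl)/\ker\Gamma$.
\item $\Gamma$ is an equivalence if and only if $\lambda$ is regular and dominant. A quasi-inverse is then $\loc_\lambda=-\otimes_{\Ul}\Dl$.
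\end{enumerate}
\end{thmx}

Right modules appear because $\Gamma=\Hom(\Dl,-)$. In the setting of \cite{D1} the side makes no difference, and we obtain the following.

\begin{cor}
Under the standing conventions of \cite[\S1.10]{D1}, Theorem \ref{motiv} holds whether or not $p$ is very good, and $\widehat{U_q^\lambda}\to\Gamma(\widehat{\D_q^\lambda})$ is bijective whether or not $p$ divides $|W|$.
\end{cor}

Those conventions exclude $p=2$, and $p=3$ in type $G_2$, but our Theorems cover these primes as well. Finally, let $\wideparen{U_q^\lambda}$ be the Arens-Michael envelope of $U_q^\lambda$, that is, its completion for all submultiplicative seminorms. Coadmissible $\lambda$-twisted $D$-modules are defined in section \ref{coad}.

\begin{thmx}\label{thmC}
For every $\lambda\in T_P$, the algebra $\wideparen{U_q^\lambda}$ is Fr\'echet-Stein and is isomorphic to $\Gamma(\wideparen{\D_q^\lambda})$. The functor $\Gamma$ is exact on coadmissible $\lambda$-twisted $D$-modules if and only if $\lambda$ is dominant. It is an equivalence onto the category of coadmissible right $\wideparen{U_q^\lambda}$-modules if and only if $\lambda$ is regular and dominant.
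\end{thmx}

\subsection{Computation of global sections}

Unlike \cite{D1}, we need the uncompleted version of Theorem \ref{thmA}, which identifies $U_q^\lambda$ with the ad-finite endomorphisms of a Verma module. For generic $q$ this goes back to Joseph and Letzter \cite{JL2}; see also \cite{BK, BK2}. Our $q$ may be algebraic, and doubts about the argument in \cite{BK} are recorded in \cite[\S1.6]{D1}, so we include a proof. It follows the determinant method of \cite{JL2}, with canonical bases used as in Baumann's work \cite{Ba}, and we claim no novelty for it.

\subsection{Structure of the paper}

Section 2 introduces models and shows that they are Noetherian. Section 3 contains what we need about Verma modules. Section 4 proves the finiteness theorems over $R$, and Section 5 carries them over to Banach modules. Theorems \ref{thmA} and \ref{thmB} and the Corollary are proved in Section 6, and Theorem \ref{thmC} in Section 7.

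\subsection{Conventions and notation}

We fix a finite root system $\Phi$ with positive roots $\Phi^+$, simple roots $\alpha_i$, fundamental weights $\varpi_i$, Weyl group $W$ and lattices $Q\subseteq P$, and put $\rho=\sum\varpi_i$. The invariant form $\langle\,,\rangle$ gives short roots square length $2$. As in \cite{D1} we fix $q^{1/d}\in R$, where $\langle P,P\rangle\subseteq\frac1d\Z$. The group $T_P$ is written additively, and contains $P$ via $\nu(\mu)=q^{\langle\nu,\mu\rangle}$. A statement holds for $\mu\gg0$ if it holds on a translate of $P^+$. Finite dimensional $U_q$-modules are of type $\mathbf 1$, and we use Sweedler's notation.

Noetherian and flat are meant on both sides. We write $\widehat M$ for the $\pi$-adic completion of $M$, and $\widehat{M_L}=\widehat M\otimes_RL$. If $B$ is a Noetherian $R$-algebra, then $\widehat B$ is Noetherian and flat over $B$, and $\widehat M=\widehat B\otimes_BM$ for finitely generated $M$ \cite[3.2.2--3.2.3]{Be}. Finitely generated modules over a Noetherian Banach algebra have a canonical Banach topology, for which submodules are closed and module maps are continuous and strict \cite[Proposition 2.1]{ST}.

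\section{Quantum groups and their models}

\subsection{Integral forms}\label{forms}

Let $U_q$ be the simply connected quantum group over $L$, with generators $E_i$, $F_i$, $K_\mu$ $(\mu\in P)$ and
$$\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_{-\alpha_i}+1\otimes F_i.$$
Elements of $T_P$ are characters of the subalgebras $U_q^0$ and $U_q^{\geq0}$. The Hopf $R$-algebra $\Ur$ is generated by the $K_\mu$ and the divided powers of the $E_i$ and $F_i$. It contains no $L$-line. Its Borel part is denoted $\Ub$. A module over $\Ur$ or $\Ub$ is \emph{integrable} if it is locally finite over $R$ and is a direct sum of weight spaces with weights in $P$. These weights remain distinct modulo $\pi$ as characters of the toral part, so subquotients of integrable modules are integrable.

Let $\pr:U_q\to U_q^0$ be the projection with kernel $\sum F_iU_q+\sum U_qE_i$. It is a coalgebra map, it is multiplicative in weight zero, and $\nu(\pr\Ur)\subseteq R$ for $\nu\in P$.

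Let $\Oq$ be the Hopf algebra of matrix coefficients of finite dimensional modules, with translations $(u\triangleright a\triangleleft v)(x)=a(vxu)$. Its integral form $\A=\{a\in\Oq:a(\Ur)\subseteq R\}$ is Lusztig's Hopf algebra $\mathbf O_R$. It is free over $R$, and is a finitely generated $R$-algebra by \cite[3.3]{Lu2}.

\begin{lem}
Let $C$ and $C'$ be $R$-submodules of $\A$. If $C$ is stable under both translations by $\Ur$, and $C'$ under both translations by $\Ub$, then $CC'=C'C$.
\end{lem}

\begin{proof}
On tensor products of integrable modules we have $\Delta(x)=\mathcal R\Delta^{\mathrm{op}}(x)\mathcal R^{-1}$. Each of $\mathcal R^{\pm1}$ is the product of a locally finite sum of elements of $\Ur\otimes\Ub$ and an operator acting by a power of $q^{1/d}$ on each tensor product of weight spaces \cite[24.1.6, 32.1.5]{Lu1}. Hence $C\otimes C'$ is stable under both translations by $\mathcal R^{\pm1}$. Composing its elements with $\Delta$ gives $CC'$, and composing them with $\Delta^{\mathrm{op}}$ gives $C'C$.
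\end{proof}

\subsection{The ad-finite part}\label{finite}

Let $\Uf$ be the locally finite part of $U_q$ for $\ad(u)(v)=\sum u_1vS(u_2)$. Its invariants form the centre $Z$ of $U_q$. It contains $K_{-2\varpi_i}$, $E_iK_{-2\varpi_i}$ and $F_iK_{\alpha_i-2\varpi_i}$, so that $U_q=\Uf U_q^0$. For $\mu\in P^+$, let $V(\mu)$ be the simple module of highest weight $\mu$ and put $U(\mu)=\ad(U_q)(K_{-2\mu})$. We use the following theorem of Joseph and Letzter \cite{JL1}. For a proof for all $q$ of infinite order see \cite[Chapter 3]{VY}. The isomorphism comes from the quantum Killing form, for which we use the conventions of \cite[6.20--6.22]{Ja}.

\begin{thm}
We have $\Uf=\bigoplus_{\mu\in P^+}U(\mu)$. There is a module isomorphism $U(\mu)\cong V(\mu)\otimes V(\mu)^*$, the dual being formed with $S^{-1}$, under which $\pr(m\otimes f)=f(m)K_{-2\nu}$ for $m$ of weight $\nu$.
\end{thm}

Since $U(\mu+\nu)\subseteq U(\mu)U(\nu)$, the $U(\varpi_i)$ generate $\Uf$. The formula $\Delta(\ad(u)K)=\sum u_1KS(u_3)\otimes\ad(u_2)K$, valid for group-like $K$, shows that $\Delta(U(\mu))\subseteq U_q\otimes U(\mu)$.

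\subsection{Models}\label{models}

Let $A'\subseteq\Ur$ be any $R$-subalgebra which satisfies (\ref{model}) and whose $L$-span contains $\Uf$. For a finite set $\Sigma\subset P^+$ containing $0$ and the $\varpi_i$, put
\begin{equation}\label{Y}
Y=A'\cap\bigoplus_{\mu\in\Sigma}U(\mu).
\end{equation}
This module has finite rank and contains no $L$-line, so it is finite free over the complete ring $R$. It contains $1$ and is stable under $\ad(\Ur)$. Tensoring with the flat module $\Ur$ commutes with intersections, so $\Delta(Y)\subseteq\Ur\otimes Y$. Therefore $Y$ generates a model.

Taking $A'=\Ur$ shows that models exist. If $A$ is a given model, then taking $A'=A$ and $\Sigma$ large gives such a $Y$ which generates $A$. We fix one, and define the \emph{$n$-th level} of $A$ to be the model
$$A_n=\sum_{j\geq0}\pi^{nj}Y^j.$$
Any $R$-subalgebra of $U_q$ whose span contains $\Uf$ contains $\pi^nY$, and hence $A_n$, for large $n$. In particular the $A_n$ are cofinal among all models.

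\subsection{Differential operators}\label{diff}

Let $\D_q=\Oq\#U_q$ be the smash product, in which $ua=\sum(u_1\triangleright a)u_2$. The adjoint action extends to $\D_q$ by the same formula, and for $u\in U_q$ and $x\in\D_q$ we have
\begin{equation}\label{swap}
ux=\sum\ad(u_1)(x)\,u_2,\qquad xu=\sum u_2\ad(S^{-1}u_1)(x).
\end{equation}
For a model $A$, the submodule $\D_A=\A\otimes_RA$ is a subalgebra of $\D_q$ by (\ref{model}), and it is integrable under $\ad(\Ur)$.

Write $v\mapsto\sum v_{(0)}\otimes v_{(1)}$ for the $\Oq$-coaction on an integrable module $V$. The $\Oq$-linear endomorphism of $\Oq\otimes V$ given by
\begin{equation}\label{tensorid}
a\otimes v\mapsto\sum aS^{-1}(v_{(1)})\otimes v_{(0)}
\end{equation}
has inverse $a\otimes v\mapsto\sum av_{(1)}\otimes v_{(0)}$, and sends each $1\otimes v$ to an invariant. This is the \emph{tensor identity}, and it holds equally over $R$. For $v\in\Uf$ we set $r(v)=\sum S^{-1}(v_{(1)})v_{(0)}\in\D_q$, as in \cite{BK} and \cite[\S7.7]{D1}.

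\begin{lem}
The map $r$ is an algebra anti-homomorphism whose image commutes with $U_q$. For every model $A$, the map $v\otimes a\mapsto r(v)a$ is a bijection $A\otimes_R\A\to\D_A$.
\end{lem}

\begin{proof}
The natural action of $\D_q$ on $\Oq$ is faithful. Indeed, if $\sum_ja_ju_j$ acts as zero, then $\sum a_j(x_1)x_2u_j=0$ for all $x\in U_q$, and so $\sum a_j(x)u_j=\sum a_j(x_1)S^{-1}(x_3)x_2u_j=0$. In this action
$$(r(v)f)(x)=\sum f\big(x_2\ad(S^{-1}x_1)(v)\big)=f(vx).$$
This gives the first claim, and also $r(v)a=\sum(a\triangleleft v_1)r(v_2)$. So the map in question is $v\otimes a\mapsto\sum(a\triangleleft v_1)\otimes v_2$ followed by (\ref{tensorid}). The former is a bijection $A\otimes\A\to\A\otimes A$ by (\ref{model}), its inverse being $a\otimes v\mapsto\sum v_2\otimes(a\triangleleft Sv_1)$.
\end{proof}

\subsection{Noetherianity}\label{noeth}

The next criterion is \cite[Lemma 8.2]{ATV}. We repeat the argument because we are not over a field.

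\begin{lem}
Let $B$ be a $\Z_{\geq0}$-graded ring with $B_0$ Noetherian. Suppose that $x_1,\ldots,x_m\in B_1$ generate the ideal $B_{>0}$, and that $\sum_{i\leq j}Bx_i=\sum_{i\leq j}x_iB$ for all $j$. Then $B$ is Noetherian.
\end{lem}

\begin{proof}
By induction on $m$, the ring $B/x_1B$ is Noetherian. By symmetry it is enough to consider left ideals, and it suffices to treat graded ones. Suppose $I$ is maximal among the graded left ideals which are not finitely generated. As $x_1B=Bx_1$, the set $J=\{b:x_1b\in I\}$ is a graded left ideal containing $I$, and $I=I'+x_1J$ for a finitely generated graded left ideal $I'$. If $J\neq I$, then $J$ and $x_1J$ are finitely generated. If $J=I$, then $I=I'$ by induction on the degree. Either way we have a contradiction.
\end{proof}

\begin{prop}
The ring $\A$ is Noetherian. For every model $A$, so are the Rees rings $\widetilde A=\bigoplus_jY^jt^j$ and $\widetilde\D=\bigoplus_j\A Y^jt^j$, and therefore their quotients $A$ and $\D_A$.
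\end{prop}

\begin{proof}
Choose a finite $R$-submodule $C\ni1$ which generates $\A$ and is stable under both translations by $\Ur$. A suitably ordered basis of two-sided weight vectors gives a flag $0=C_0\subset\cdots\subset C_m=C$ with rank one steps, stable under both translations by $\Ub$. By Lemma \ref{forms} we have $CC_j=C_jC$. So the Lemma above applies to $\bigoplus_jC^jt^j$, which maps onto $\A$.

The coalgebra $U_q$ is pointed, since it is generated as an algebra by group-like and skew-primitive elements. Hence the left comodule $LY$ has a complete flag of subcomodules. Intersecting with $Y$ gives a flag $(Y_j)$ with rank one steps such that $\Delta(Y_j)\subseteq\Ur\otimes Y_j$. Both $Y$ and $\A$ are stable under $\ad(\Ur)$, so (\ref{swap}) gives $Y_jY=YY_j$ and $Y_j\A=\A Y_j$. The Lemma now applies to $\widetilde A$ and $\widetilde\D$.
\end{proof}

For related Noetherianity results over $\mathbb C[q^{\pm1}]$, see \cite{BR}.

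\section{Verma modules and the ad-finite part of $U_q$}

The valuation plays no role in this Section, so we are free to extend the field $L$.

\subsection{Integral roots}\label{roots}

For $\lambda\in T_P$ let $M_\lambda$ be the Verma module, with generator $v_\lambda$ and central character $\chi_\lambda:Z\to L$. Let $\Ol$ be the category of finitely generated $U_q$-modules which are locally finite over $U_q^{\geq0}$ and are sums of weight spaces with weights in $\lambda+P$.

Let $\Phi_\lambda$ be the set of roots $\alpha$ such that $(\lambda+\rho)(2\alpha)=q_\alpha^{2n}$ for some integer $n=:n_\alpha(\lambda)$. It depends only on $\lambda+P$. As $q$ has infinite order, there is $x\in\mathbb Q\otimes P$ with $(\lambda+\rho)(2\gamma)=q^{2\langle x,\gamma\rangle}$ for all $\gamma\in\Z\Phi_\lambda$. Then
$$n_\alpha(\lambda+\nu)=\langle x+\nu,\alpha^\vee\rangle\qquad(\alpha\in\Phi_\lambda,\ \nu\in P).$$
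It follows that $\Phi_\lambda$ is a root system whose Weyl group $W_\lambda$ preserves $x+P$. We transport this action to $\lambda+P$, so that $s_\alpha\cdot\lambda=\lambda-n_\alpha(\lambda)\alpha$. The weight $\lambda$ is dominant, respectively regular, exactly when $x$ is so for $\Phi_\lambda^+=\Phi_\lambda\cap\Phi^+$. Each orbit has a unique dominant element, which is its highest.

\subsection{Linkage}\label{linkage}

By \cite[Proposition 1.9]{DK}, the Shapovalov determinant in weight $-\eta$ is a unit of $U_q^0$ times
\begin{equation}\label{shap}
\prod_{\alpha>0}\prod_{m\geq1}f_{\alpha,m}^{\,\mathcal P(\eta-m\alpha)},\qquad f_{\alpha,m}=q^{2\langle\rho,\alpha\rangle}K_{2\alpha}-q_\alpha^{2m},
\end{equation}
where $\mathcal P$ is Kostant's partition function. (The constant in \emph{loc.\ cit.} is explicit, and does not vanish when $q$ has infinite order.) A generic point of a component of the hypersurface $f_{\alpha,m}=0$ is a weight $\lambda$, over an extension of $L$, with $\Phi_\lambda=\{\pm\alpha\}$ and $n_\alpha(\lambda)=m$. The usual consequences of (\ref{shap}) are as follows.

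\begin{prop}
\begin{enumerate}
\item Objects of $\Ol$ have finite length, and decompose according to the $W_\lambda$-orbits of the highest weights of their composition factors.
\item If $\alpha\in\Phi_\lambda^+$ and $n_\alpha(\lambda)>0$, then $M_{s_\alpha\cdot\lambda}$ embeds in $M_\lambda$. In particular, central characters are constant on $W_\lambda$-orbits.
\item $M_\lambda$ is projective in $\Ol$ if and only if $\lambda$ is dominant. In that case, for $V$ finite dimensional and $\nu\in P$,
\begin{equation}\label{dimhom}
\dim\Hom_{U_q}(V\otimes M_\lambda,M_{\lambda+\nu})=\dim V_\nu.
\end{equation}
\item If $\lambda$ is regular and dominant and $\mu\in P^+$, then $M_{\lambda+\mu}$ is a direct summand of $V(\mu)\otimes M_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Deform $\lambda$ to $\mu\mapsto\lambda(\mu)(1+t)^{\langle\mu,2\rho\rangle}$. Each $f_{\alpha,m}$ vanishes to order at most one at $t=0$. By (\ref{shap}), the characters of the proper terms of the Jantzen filtration of $M_\lambda$ add up to those of the $M_{s_\alpha\cdot\lambda}$ with $\alpha\in\Phi_\lambda^+$ and $n_\alpha(\lambda)>0$. By induction, all composition factors of $M_\lambda$ have highest weight in $W_\lambda\cdot\lambda$. A non-split extension of two simple modules is a quotient of a Verma module or the dual of one, and (i) follows.

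(ii) Put $m=n_\alpha(\lambda)$. Having a non-zero highest weight vector at depth $m\alpha$ is a closed condition on $\lambda$. By (\ref{shap}) and the proof of (i), it holds at the generic points of $f_{\alpha,m}=0$. Such a vector generates a Verma module because $U_q^-$ is a domain.

(iii) If $\lambda$ is dominant, then $\Hom(M_\lambda,X)$ is the $\lambda$-weight space of the summand of $X$ belonging to $W_\lambda\cdot\lambda$. This is exact in $X$, and vanishes on all other Verma modules. Applying it to a Verma flag of $V^*\otimes M_{\lambda+\nu}$ gives (\ref{dimhom}). If instead $n_\alpha(\lambda)<0$ for some $\alpha>0$, then by (ii) the simple quotient of $M_\lambda$ occurs in the dual Verma module of highest weight $s_\alpha\cdot\lambda$. As $M_\lambda$ has no non-zero map to that module, it is not projective.

(iv) By (i), it suffices to show that $w(x+\gamma)=x+\mu$, with $w\in W_\lambda$ and $\gamma$ a weight of $V(\mu)$, forces $\gamma=\mu$. Now $x-wx$ and $\mu-w\gamma$ are both sums of positive roots, and they add up to zero. So $wx=x$, whence $w=1$ and $\gamma=\mu$.
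\end{proof}

\begin{remark}
In \cite{BK, D1}, $\lambda$ is called regular dominant if $\chi_{\lambda+\mu}\neq\chi_{\lambda+\gamma}$ for all $\mu\in P^+$ and all weights $\gamma\neq\mu$ of $V(\mu)$. This implies our condition. Indeed, if $n_\alpha(\lambda)\leq0$ with $\alpha>0$ and if $\mu\gg0$, then $s_\alpha\cdot(\lambda+\mu)=\lambda+\gamma$ for such a $\gamma$.
\end{remark}

\subsection{Finite endomorphisms}\label{PRV}

For $U_q$-modules $M$ and $X$, let $\Hf(M,X)$ be the sum of the finite dimensional submodules of $\Hom_L(M,X)$ under the adjoint action. For finite dimensional $V$ we have $\Hom_{U_q}(V,\Hf(M,X))=\Hom_{U_q}(V\otimes M,X)$.

\begin{thm}
For every $\lambda\in T_P$, the action map $U_q^\lambda\to\Hf(M_\lambda,M_\lambda)$ is bijective.
\end{thm}

\begin{proof}
Fix a simple finite dimensional module $V$, and put $H=\Hom_{U_q}(V,\Uf)$. For $h\in H$ we view $\pr\circ h$ as an element of $V_0^*\otimes U_q^0$, and we call $\nu$ an \emph{exponent} of $h$ if $K_{-2\nu}$ occurs in it.

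\emph{Step 1: generators of $H$.} Each $F_i^nV$ is spanned by part of the canonical basis of $V$ \cite[14.3.2, 14.4.11]{Lu1}. For $b$ in the canonical basis of $V_0$, let $b^*$ be the dual vector and put $\mu_b=\sum_i\max\{n:b\in F_i^nV\}\varpi_i$. By Theorem \ref{finite}, the exponents of a map $V\to U(\mu)$ are weights of $V(\mu)$. Moreover, the coefficient of $K_{-2\mu}$ is the vector of $U(\mu)^*$ obtained by tensoring a lowest and a highest weight vector. This vector generates $U(\mu)^*$, subject only to having weight zero and being killed by the $(\langle\mu,\alpha_i^\vee\rangle+1)$-th powers of $E_i$ and $F_i$ \cite[\S23.3]{Lu1}. In weight zero the conditions on $E_i$ and on $F_i$ are equivalent. So taking the coefficient of $K_{-2\mu}$ gives an isomorphism
$$\Hom_{U_q}(V,U(\mu))\cong\operatorname{span}\{b^*:\mu-\mu_b\in P^+\}.$$
Let $h_b:V\to U(\mu_b)$ correspond to $b^*$. The case of the trivial module gives elements $z_\nu\in Z\cap U(\nu)$ whose coefficient of $K_{-2\nu}$ is $1$.

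The maximal exponents of any $h\in H$ are the maximal $\mu$ for which $h$ has a non-zero component in $U(\mu)$. Given such a $\mu$, subtracting a linear combination of the $z_{\mu-\mu_b}h_b$ removes the exponent $\mu$ and introduces only lower ones. By induction on the number of dominant weights lying below some exponent, we get $H=\sum_bZh_b$. As $\Uf$ is semisimple, the $h_b$ span $\Hom_{U_q}(V,U_q^\lambda)$.

\emph{Step 2: a determinant.} Put $N_\alpha=\sum_{m\geq1}\dim V_{m\alpha}$, which is constant on $W$-orbits of roots. Since $\dim(V_0\cap F_i^mV)=\dim V_{m\alpha_i}$, we have
$$\sum_b\mu_b=\sum_iN_{\alpha_i}\varpi_i=\tfrac12\sum_{\alpha>0}N_\alpha\alpha.$$
The element $K_{2\mu_b}\pr\circ h_b$ is a $V_0^*$-valued polynomial in the variables $K_{2\alpha_i}$, with constant term $b^*$ and degree at most $2\htt(\mu_b)$. So the determinant $\delta$ of these vectors is a polynomial with constant term $1$ and degree at most $\sum_{\alpha>0}N_\alpha\htt(\alpha)$.

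Let $\lambda'$ be a generic point of a component of $f_{\alpha,m}=0$; it is dominant. The functional $\lambda'\circ\pr\circ h_b$ depends linearly on the map $V\otimes M_{\lambda'}\to M_{\lambda'}/M_{\lambda'-m\alpha}$ induced by $h_b$. By projectivity and (\ref{dimhom}), such maps form a space of dimension $\dim V_0-\dim V_{m\alpha}$. So our matrix has corank at least $\dim V_{m\alpha}$ at $\lambda'$. The $f_{\alpha,m}$ are squarefree and pairwise coprime in $U_q^0$, so
$$\prod_{\alpha>0}\prod_{m\geq1}f_{\alpha,m}^{\,\dim V_{m\alpha}}$$
divides $\delta$ in $U_q^0$. This product is a polynomial in the $K_{2\alpha_i}$ with non-zero constant term, so it also divides $\delta$ in the polynomial ring. By degrees, $\delta$ is a non-zero scalar multiple of it.

\emph{Step 3: conclusion.} Suppose first that $M_\lambda$ is simple. Then $\lambda(\delta)\neq0$ by Step 2 and Proposition \ref{linkage}(ii), so the $h_b$ induce $\dim V_0$ independent maps $V\otimes M_\lambda\to M_\lambda$. A Verma flag of $V\otimes M_\lambda$ shows that the space of such maps has dimension at most $\dim V_0$. Together with Step 1, this proves the Theorem in this case.

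In general, choose a simple submodule $M'\subseteq M_\lambda$. It is a Verma module with the same central character. Put $M''=M_\lambda/M'$. The weight spaces of depth at most $j$ have total dimension asymptotic to $cj^{|\Phi^+|}$ in a Verma module, with $c>0$, and total dimension $o(j^{|\Phi^+|})$ in any $V\otimes M''$. Every non-zero submodule of $M_\lambda$ contains a Verma module, and $M'$ is simple, so $\Hf(M'',M_\lambda)=0=\Hf(M',M'')$. Hence restriction is an injection $\Hf(M_\lambda,M_\lambda)\to\Hf(M',M')$. Its composite with the action map is bijective by the first case, so the action map is bijective.
\end{proof}

\section{Cohomology of the integral quantum flag variety}

\subsection{Kempf vanishing}\label{kempf}

Integrable $\Ub$-modules are the comodules over an $R$-free coalgebra $\mathcal B_q$, the graded dual of $\bigoplus_{\nu\in P}U^{\mathrm{res},+}1_\nu$. We write $\Gamma$ for the functor of invariants and $H^i$ for its derived functors. They are computed by the cobar complex $C^\bullet(M)=M\otimes\mathcal B_q^{\otimes\bullet}$, so they commute with filtered colimits and with $-\otimes_RL$. For $\mu\in P$ we put $M(\mu)=M\otimes R_{-\mu}$.

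As in \cite[\S4.3]{D1}, the integral quantum flag variety is the category $\Ca$ of $\A$-modules $M$ with an integrable $\Ub$-action such that $\A\otimes M\to M$ is $\Ub$-linear. Here $\Ub$ acts on $\A$ by $\triangleright$.

Let $\mu\in P^+$ and let $F$ be $k$ or $L$. The groups $H^i(\A(\mu)\otimes_RF)$ are the values at $F_{-\mu}$ of the derived induction functors of \cite{APW}. The quantum Kempf theorem says that they vanish for $i>0$ and have dimension $\dim V(\mu)$ for $i=0$. It holds over every field and for every parameter, by Ryom-Hansen \cite{RH} and Woodcock \cite{Wo}, who completed the results of \cite{APW}. Now $\Gamma(\A(\mu))$ is free of rank $\dim V(\mu)$, so it maps onto $\Gamma(\A(\mu)\otimes k)$. Hence, for $i>0$, multiplication by $\pi$ is injective on the torsion module $H^i(\A(\mu))$. Thus
\begin{equation}\label{K}
H^i(\A(\mu))=0\qquad(i>0,\ \mu\in P^+).
\end{equation}

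\begin{lem}
Let $N$ be an integrable $\Ub$-module which is finite over $R$. For $\mu\gg0$, the object $\A\otimes N(\mu)$ is acyclic and is generated over $\A$ by finitely many invariants.
\end{lem}

\begin{proof}
Objects with both properties are closed under extensions, and $N$ is an iterated extension of modules $R_\nu$ and $R_\nu/\pi^aR_\nu$. By (\ref{K}), it remains to see that $\A(\mu)$ is generated by finitely many invariants when $\mu\in P^+$. Let $c_{ij}$ be the matrix coefficients of a $\Ur$-stable lattice in $V(\mu)$, for a weight basis whose first vector is highest. Then $c_{i1}\in\Gamma(\A(\mu))$ and $\sum_iS(c_{1i})c_{i1}=1$.
\end{proof}

\subsection{Cohomological dimension}\label{cd}

The submodule $\Gamma(\A(\rho))\subset\A$ has a basis $c_1,\ldots,c_m$ such that each $C_j=\sum_{i\leq j}Rc_i$ is stable under both translations by $\Ub$. By Lemma \ref{forms}, $I_j=\A C_j=C_j\A$ is a two-sided ideal. We have $I_0=0$, and $I_m=\A$ by the last proof. For $M\in\Ca$ define
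$$\theta_j:M\to M(\rho),\qquad y\mapsto c_j\cdot(K_\rho y).$$
This map is natural in $M$. It is $\Ub$-linear because $E_i^{(s)}(c_jy)=q^{s\langle\alpha_i,\rho\rangle}c_jE_i^{(s)}y$. If $I_{j-1}M=0$, then its kernel is $\{y:I_jy=0\}$ and its image is $I_jM(\rho)$. In that case its kernel and cokernel are objects of $\Ca$ killed by $I_j$.

\begin{prop}
We have $H^i(M)=0$ for all $M\in\Ca$ and all $i>m=\dim V(\rho)$.
\end{prop}

\begin{proof}
Any class in $H^i(M)$ comes from an $R$-finite $\Ub$-submodule $N\subseteq M$, and hence from $\A\otimes N$. If $i>0$, then Lemma \ref{kempf} and naturality show that it is killed by the iterate $\theta_j^l:M\to M(l\rho)$ for large $l$.

We show by descending induction on $j$ that $H^i(M)=0$ whenever $I_jM=0$ and $i>m-j$. The case $j=m$ is trivial. Assume the claim for $j$, and let $I_{j-1}M=0$ and $i>m-j+1$. Then $H^i(\ker\theta_j)=0=H^{i-1}(\operatorname{coker}\theta_j)$, so $H^i(\theta_j)$ is injective. The same holds for each $M(l\rho)$. By the first paragraph, $H^i(M)=0$.
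\end{proof}

\subsection{Serre's theorems for $D$-modules}\label{serre}

In this subsection $A$ is either a model or $R$, with $\D_R=\A$. Let $\Ea$ be the category of finitely generated $\D_A$-modules with an integrable $\Ub$-action $\beta$ satisfying
\begin{equation}\label{equiv}
\beta(u)(xy)=\sum\ad(u_1)(x)\,\beta(u_2)y\qquad(x\in\D_A).
\end{equation}
It is abelian by Proposition \ref{noeth}, and it is stable under twists. The elements of $r(A)$ are ad-invariant, so they commute with $\beta$. They make each $H^i(M)$ into a right $A$-module.

\begin{thm}
Let $M\in\Ea$.
\begin{enumerate}
\item For $\mu\gg0$, $M(\mu)$ is acyclic and is generated by finitely many invariants.
\item Every $H^i(M)$ is a finitely generated $A$-module.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{diff} and the flatness of $A$ over $R$ give isomorphisms of right $A$-modules
\begin{equation}\label{free}
H^i(\D_A(\nu))\cong A\otimes_RH^i(\A(\nu))\qquad(\nu\in P).
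\end{equation}

(i) Choose an $R$-finite $\beta$-stable submodule $N$ which generates $M$. Lemma \ref{kempf}, applied to $\A\otimes N\to M$, gives the claim about generators. So there is an exact sequence
\begin{equation}\label{pres}
0\to M'\to\D_A(-\nu)^a\to M\to0
\end{equation}
in $\Ea$. For $i>0$ and $\mu\gg0$ we have $H^i(M(\mu))\cong H^{i+1}(M'(\mu))$, by (\ref{K}) and (\ref{free}). Acyclicity follows by descending induction on $i$, starting from Proposition \ref{cd}.

(ii) First let $A=R$. By (i) and (\ref{pres}), all the $H^i(M(\mu))$, including $H^0$, are finite over $R$ for $\mu\gg0$. We prove (ii) for objects killed by $I_j$, by descending induction on $j$. Suppose that $I_{j-1}M=0$. On each twist of $M$, the kernel and cokernel of $\theta_j$ have finite cohomology, so $H^i(\theta_j)$ has finite kernel. Thus $H^i(M)\to H^i(M(l\rho))$ has finite kernel, and it has finite target for large $l$. Hence $H^i(M)$ is finite.

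For a model $A$, it now follows that the modules (\ref{free}) are finitely generated. Since $A$ is Noetherian, descending induction on $i$ using (\ref{pres}) finishes the proof.
\end{proof}

\subsection{Modules induced from $\Ol$}\label{induced}

Fix $\lambda\in T_P$. On any $U_q$-module we define an action $\beta$ of $U_q^{\geq0}$ by
\begin{equation}\label{beta}
\beta(E_i)=E_i,\qquad\beta(K_\mu)=\lambda(\mu)^{-1}K_\mu.
\end{equation}
Its invariants are the highest weight vectors of weight $\lambda$. On a $\D_q$-module, $\beta$ satisfies (\ref{equiv}) by (\ref{swap}), and the $\lambda$-twisted $D$-modules of \cite{BK} are the $\D_q$-modules on which $\beta$ is integrable. An example is $\Oq\otimes X$ for $X\in\Ol$, with $U_q$ acting diagonally.

\begin{lem}
For $X\in\Ol$ there is a natural isomorphism of right $\Uf$-modules $\Gamma(\Oq\otimes X)\cong\Hf(M_\lambda,X)$. If $\lambda$ is dominant, then $\Oq\otimes X$ is acyclic.
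\end{lem}

\begin{proof}
We have $\Gamma(\Oq\otimes X)=\Hom_{U_q}(M_\lambda,\Oq\otimes X)$. Embed $\Oq\otimes X$ in $\Hom_L(U_q,X)$, where the action is $(u\xi)(x)=\sum u_2\xi(xu_1)$. The module maps $\phi:M_\lambda\to\Hom_L(U_q,X)$ correspond bijectively to the linear maps $f:M_\lambda\to X$, by
$$f(y)=\phi(y)(1),\qquad\phi(y)(x)=\big(\ad(S^{-1}x)f\big)(y).$$
If $\phi$ lands in $\Oq\otimes X$, then it lands in $C\otimes X$ for a finite dimensional $C\subset\Oq$, because $M_\lambda$ is cyclic. By the second formula, this happens exactly when $f\in\Hf(M_\lambda,X)$. Finally $(r(v)\phi(y))(1)=\phi(vy)(1)=f(vy)$, so $r(v)$ acts by precomposition with $v$.

Let $\widetilde{\Ol}$ be the Grothendieck category of $U_q$-modules on which $\beta$ is integrable. Its objects are the unions of objects of $\Ol$. The forgetful functor to integrable $U_q^{\geq0}$-modules has the exact left adjoint $N\mapsto U_q\otimes_{U_q^{\geq0}}(N\otimes L_\lambda)$, so it preserves injectives. Hence $H^i=\Ext^i(M_\lambda,-)$ on $\widetilde{\Ol}$. For dominant $\lambda$, Proposition \ref{linkage}(iii) implies that $M_\lambda$ is projective in $\widetilde{\Ol}$.
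\end{proof}

\section{Analytic quantum $D$-modules}

We fix a model $A$ and a weight $\lambda\in T_P$, and write $\Dh=\widehat{\D_A}\otimes_RL$. This is a Noetherian Banach algebra by Proposition \ref{noeth}.

\subsection{Coherent modules}\label{coherent}

Let $U_q^{\geq0}$ act on a Banach space. An \emph{integrable lattice} is an open bounded $\Ub$-submodule $M$ such that every $M/\pi^nM$ is integrable. If there is one, we call the action \emph{topologically integrable}. In that case every open bounded $\Ub$-submodule is an integrable lattice, by commensurability. In the setting of \cite{D1}, these actions are the same as Banach comodule structures over $\widehat{\Oq(B)}$, see \cite[\S\S5.2--5.4]{D1}.

\begin{definition}
An object of $\coh(\Dl)$ is a Banach space $\M$ on which $\D_q$ acts by continuous operators, in such a way that:
\begin{enumerate}
\item the action of $\D_A$ extends to make $\M$ a finitely generated Banach $\Dh$-module; and
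\item the action $\beta$ of (\ref{beta}) is topologically integrable.
\end{enumerate}
Morphisms are continuous $\D_q$-linear maps, and $\Gamma(\M)$ is the space of $\beta$-invariants.
\end{definition}

Morphisms are $\Dh$-linear, hence strict, so this category is abelian. If $M_0$ is an integrable lattice in $\M$, then $M=\D_AM_0$ is open and bounded, and it is $\beta$-stable by (\ref{equiv}). So $M$ is an integrable lattice which is a finitely generated $\widehat{\D_A}$-module, and $M/\pi^nM\in\Ea$ for all $n$. We call such an $M$ a \emph{coherent lattice}.

Let $H^i(\M)$ be the cohomology of $\widehat C^\bullet(M)\otimes_RL$, where $\widehat C^\bullet(M)=\varprojlim C^\bullet(M/\pi^nM)$. It is a right $\widehat{A_L}$-module which does not depend on $M$, and $H^0=\Gamma$. Given a short exact sequence, intersect and project a coherent lattice of the middle term. The resulting sequence of lattices stays exact modulo $\pi^n$, so we obtain a long exact sequence of cohomology. There are also exact sequences
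\begin{equation}\label{milnor}
0\to{\varprojlim}^1H^{i-1}(M/\pi^nM)\to H^i(\widehat C^\bullet(M))\to\varprojlim H^i(M/\pi^nM)\to0.
\end{equation}
By Proposition \ref{cd}, they give
\begin{equation}\label{bancd}
H^i(\M)=0\qquad(i>\dim V(\rho)+1).
\end{equation}

\subsection{The completion functor}\label{completion}

Let $X\in\Ol$. Choose an $R$-finite $\beta(\Ub)$-stable submodule $N$ which generates $X$ over $U_q$. As $U_q=\Uf U_q^0$, the module $AN$ spans $X$. Then $M=\A\otimes_RAN$ is an object of $\Ea$ with $M\otimes_RL=\Oq\otimes X$. We put
$$\LL_A(X)=\widehat{M_L}=\Dh\otimes_{\D_A}(\Oq\otimes X).$$
Each $K_\mu=\lambda(\mu)\beta(K_\mu)$ is bounded with respect to $M$, so the whole action of $\D_q$ extends to the completion. Thus $\LL_A$ is a functor $\Ol\to\coh(\Dl)$, and it is exact by flatness. We define $\Dl=\LL_A(M_\lambda)$.

Let $\nu\in P$. A highest weight vector of weight $\lambda+\nu$ in $\M\in\coh(\Dl)$ gives a $\D_q$-linear map $\Oq\otimes M_{\lambda+\nu}\to\M$, which extends uniquely to a morphism $\LL_A(M_{\lambda+\nu})\to\M$. In particular $\Gamma=\Hom(\Dl,-)$.

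\begin{thm}
For $X\in\Ol$ and $i\geq0$ we have $H^i(\LL_AX)\cong H^i(\Oq\otimes X)\otimes_{\Uf}\widehat{A_L}$, naturally in $X$. In particular
\begin{equation}\label{sections}
\Gamma(\LL_AX)\cong\Hf(M_\lambda,X)\otimes_{\Uf}\widehat{A_L},
\end{equation}
and $\LL_AX$ is acyclic if $\lambda$ is dominant.
\end{thm}

\begin{proof}
The module $M$ above is torsion-free, so there is an inverse system of exact sequences
$$0\to H^i(M)/\pi^nH^i(M)\to H^i(M/\pi^nM)\to H^{i+1}(M)[\pi^n]\to0,$$
in which the transition maps on the right are multiplication by $\pi$. By Theorem \ref{serre}(ii), $H^{i+1}(M)$ is a Noetherian $A$-module, so its torsion is killed by a fixed power of $\pi$. The right hand system is therefore pro-zero. So the middle system has vanishing $\varprojlim^1$, and its limit is $\widehat{H^i(M)}=H^i(M)\otimes_A\widehat A$. Now apply (\ref{milnor}), invert $\pi$, and use Lemma \ref{induced}.
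\end{proof}

\subsection{Generators}\label{generators}

The following lifting argument is that of \cite[\S7.2]{D1} and \cite{AW}. Theorem \ref{serre} makes it available for all $p$.

\begin{prop}
Every $\M\in\coh(\Dl)$ is a quotient of $\LL_A(M_{\lambda+\mu})^a$ for some $\mu\in P^+$ and $a\geq0$. Each $H^i(\M)$ is finitely generated over $\widehat{A_L}$.
\end{prop}

\begin{proof}
Let $M$ be a coherent lattice. By Theorem \ref{serre}(i), there is $\mu\in P^+$ such that $(M/\pi M)(\mu)$ is acyclic and generated by finitely many invariants. Acyclicity makes all the maps $\Gamma((M/\pi^{n+1}M)(\mu))\to\Gamma((M/\pi^nM)(\mu))$ surjective. So these generators lift to highest weight vectors of weight $\lambda+\mu$ in $M$. The lifts generate $M$ over $\widehat{\D_A}$ by Nakayama's lemma, which proves the first claim. The second follows from (\ref{bancd}) by descending induction on $i$, using Theorems \ref{completion} and \ref{serre}(ii).
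\end{proof}

\section{The Beilinson-Bernstein theorem}

\subsection{Global sections}\label{global}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (\ref{sections}) and Theorem \ref{PRV},
$$\Gamma(\Dl)\cong U_q^\lambda\otimes_{\Uf}\widehat{A_L}=\Ul.$$
Here the class of $v\in\widehat{A_L}$ corresponds to $r(v)(1\otimes v_\lambda)$, with $r$ extended by continuity. Let $\phi_v$ be the endomorphism of $\Dl$ which sends $1\otimes v_\lambda$ to this section. Then $\phi_v\phi_w(1\otimes v_\lambda)=r(w)r(v)(1\otimes v_\lambda)=\phi_{vw}(1\otimes v_\lambda)$. So $v\mapsto\phi_v$ is an isomorphism of algebras.
\end{proof}

\subsection{Bounded weights}\label{bounded}

Recall that $\lambda$ is bounded on $A$ if $\lambda(\pr A)\subseteq R$.

\begin{lem}
\begin{enumerate}
\item Boundedness on $A$ depends only on $\lambda+P$.
\item If $\lambda$ is bounded on $A$, then $\LL_AX\neq0$ for all non-zero $X\in\Ol$. Otherwise $\coh(\Dl)$ and $\Ul$ are zero.
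\item Every $\lambda$ is bounded on $A_n$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\nu\in P$ we have $(\nu+\lambda)(\pr u)=\sum\nu(\pr u_1)\lambda(\pr u_2)$. Now use (\ref{model}).

(ii) The algebra $A$ is the sum of its weight spaces, so $\lambda(\pr A)$ is an $R$-subalgebra of $L$, and hence equals $R$ or $L$. For a highest weight vector $v\neq0$ of weight $\lambda'\in\lambda+P$, we have $Av\cap Lv=\lambda'(\pr A)v$. In the bounded case it follows that $v\notin\pi Av$, so $\LL_A(U_qv)\neq0$. Every $X\neq0$ contains such a $v$, and $\LL_A$ is exact. In the unbounded case $Av$ is an $L$-vector space, so $\LL_A(M_{\lambda'})=0$. We conclude by Proposition \ref{generators} and Theorem \ref{thmA}.

(iii) Let $N\subset M_\lambda$ be the $R$-span of the vectors $F_{i_1}\cdots F_{i_l}v_\lambda$. As $q$ is a unit, the defining relations show that each generator of $U_q$ maps $N$ into a scalar multiple of $N$. So $\pi^nYN\subseteq N$ for large $n$, and then $A_nv_\lambda\cap Lv_\lambda\subseteq N\cap Lv_\lambda=Rv_\lambda$.
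\end{proof}

\subsection{Obstructions to localisation}\label{obstruction}

The splitting argument in part (i) below is modelled on Bernstein and Gelfand's description of two-sided ideals \cite{BG}.

\begin{prop}
Let $\lambda$ be bounded on $A$.
\begin{enumerate}
\item If $g:X\to M_\lambda$ is a non-split surjection in $\Ol$, then $1\in\Ul$ does not lie in the image of $\Gamma(\LL_Ag)$.
\item Suppose that $\lambda$ is dominant and that $n_\alpha(\lambda)=0$ for some $\alpha\in\Phi_\lambda^+$. Then $X=M_{\lambda+\rho}/M_{\lambda+s_\alpha\rho}$ satisfies $\LL_AX\neq0$ and $\Gamma(\LL_AX)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Theorem \ref{PRV}, $J=g\circ\Hf(M_\lambda,X)$ is an ad-stable right ideal of $U_q^\lambda$. By (\ref{sections}), it maps densely to the image of $\Gamma(\LL_Ag)$. Suppose that this image contains $1$.

Let $\lambda'$ be the dominant weight in $W_\lambda\cdot\lambda$. It is bounded on $A$ and $\chi_{\lambda'}=\chi_\lambda$, so $\lambda'\circ\pr$ induces a continuous functional on $\Ul$ sending $1$ to $1$. This functional cannot vanish on $J$. So there is a finite dimensional submodule $V\subseteq J$ such that the action map $V\otimes M_{\lambda'}\to M_{\lambda'}$ is onto. As $M_{\lambda'}$ is projective, this map has a $U_q$-linear section $y\mapsto\sum_jv_j\otimes f_j(y)$, where $(v_j)$ is a basis of $V$. The $f_j$ span a quotient of $V^*$, so they lie in $\Hf(M_{\lambda'},M_{\lambda'})=U_q^\lambda$. Hence $1=\sum v_jf_j\in J$.

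The module $\Hf(M_\lambda,X)$ is semisimple, so $1$ lifts to an invariant element of it. That element splits $g$, a contradiction.

(ii) We have $s_\alpha\cdot(\lambda+\rho)=\lambda+s_\alpha\rho$, so $X$ is defined and non-zero by Proposition \ref{linkage}(ii). For finite dimensional $V$, projectivity and (\ref{dimhom}) give
$$\dim\Hom_{U_q}(V\otimes M_\lambda,X)=\dim V_\rho-\dim V_{s_\alpha\rho}=0.$$
Thus $\Hf(M_\lambda,X)=0$. Now use (\ref{sections}) and Lemma \ref{bounded}(ii).
\end{proof}

\subsection{The localisation functor}\label{loc}

Let $N$ be a finitely generated right $\Ul$-module. A finite presentation of $N$ exhibits $\loc_\lambda(N)=N\otimes_{\Ul}\Dl$ as a cokernel in $\coh(\Dl)$. The functor $\loc_\lambda$ is left adjoint to $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\lambda$ be dominant. By Proposition \ref{generators} and Theorem \ref{completion}, every object is a quotient of an acyclic one. Dimension shifting and (\ref{bancd}) show that every object is acyclic, so $\Gamma$ is exact. The unit $N\to\Gamma\loc_\lambda(N)$ is an isomorphism for free $N$ by Theorem \ref{thmA}, and hence for all $N$ by right exactness. It follows that $\Gamma$ turns the counit $\loc_\lambda\Gamma(\M)\to\M$ into an isomorphism. So the kernel and cokernel of the counit lie in $\ker\Gamma$, which gives the equivalence in (i).

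Suppose that $\lambda$ is also regular. The tensor identity gives $\LL_A(V\otimes M_\lambda)\cong(\Dl)^{\dim V}$. By Propositions \ref{linkage}(iv) and \ref{generators}, every object is then a quotient of a finite sum of copies of $\Dl$. Thus $\ker\Gamma=0$, and $\Gamma$ is an equivalence.

Conversely, if $\lambda$ is not dominant then $M_\lambda$ is not projective, so $\Gamma$ is not exact by Proposition \ref{obstruction}(i). If $\lambda$ is dominant but not regular, then $\Gamma$ kills a non-zero object by Proposition \ref{obstruction}(ii).
\end{proof}

\subsection{The De Concini-Kac form}\label{DCK}

Here we adopt the conventions of \cite[\S1.10]{D1}: $q^{1/d}\equiv1\pmod\pi$, $p>2$, and $p>3$ if there is a component of type $G_2$. Let $U$ be the Hopf $R$-algebra generated by the $E_i$, $F_i$ and $K_\mu$, and put $U^{\mathrm{fin}}=U\cap\Uf$. By \cite[\S3.2]{D1}:
\begin{itemize}
\item $U$ is stable under $\ad(\Ur)$;
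\item the localisation $U'$ of $U^{\mathrm{fin}}$ at the normal elements $K_{-2\varpi_i}$ is generated by the $E_i$, $F_iK_{\alpha_i}$ and $K_{\pm2\varpi_i}$;
\item $U$ is free over $U'$ on finitely many $K_\mu$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{results}]
Put $e=[P:Q]$. Since $K_{2\alpha_j}\in1+\pi U$ for all $j$, the elements $\pi^{-1}(K_{-2e\varpi_i}-1)$ lie in $U^{\mathrm{fin}}$. Apply (\ref{Y}) to $A'=U$, with $\Sigma$ so large that $Y$ contains these elements and also $E_iK_{-2\varpi_i}$ and $F_iK_{\alpha_i-2\varpi_i}$. The resulting model $A\subseteq U^{\mathrm{fin}}$ has the same localisation $U'$. The $K_{-2\varpi_i}$ are already invertible modulo $\pi^n$ in both $A$ and $U^{\mathrm{fin}}$, so
$$\widehat A=\widehat{U^{\mathrm{fin}}}=\widehat{U'}.$$
As ideals of $\widehat{A_L}$ are closed, $\Ul$ is the algebra $\widehat{U_q^\lambda}$ of \cite{D1}. Likewise the algebra $\widehat{\D_q}=\widehat{(\A\#U)_L}$ of \cite{D1} is free over $\Dh$ on finitely many $K_\mu$.

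Let $\lambda\in T_P^k$. The two axioms for twisted modules in \cite[\S7.3]{D1} are (\ref{beta}) and its consequence (\ref{equiv}). So coherent modules in the sense of \cite{D1} belong to $\coh(\Dl)$. Conversely, a coherent lattice in an object of $\coh(\Dl)$ is stable under every $K_\mu=\lambda(\mu)\beta(K_\mu)$, since $\lambda(\mu)\in R^\times$. It is therefore a module over $\A\#U$ and over its completion. Hence the two categories agree. Finally, $\lambda$ is bounded on $A$, so the Corollary follows from Theorems \ref{thmA} and \ref{thmB} and Remark \ref{linkage}.

To pass from right to left modules, use the anti-involution of $U_q$ which fixes the $K_\mu$ and exchanges $E_i$ with $F_iK_{\alpha_i}$. It preserves $U'$. It does not change $\pr$, which is injective on $Z$, so it fixes $Z$. Hence it induces an anti-involution of $\widehat{U_q^\lambda}$.
\end{proof}

\begin{remark}
The coherent integral $D$-modules of \cite[\S4.14]{D1} are generated by finitely many weight vectors, on which the $K_\mu$ act by scalars. They therefore belong to $\Ea$ for this model. By Theorem \ref{serre}(i), their large twists are acyclic even when they are not killed by $\pi$. This confirms the expectation in \cite[Remark 4.16]{D1}.
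\end{remark}

\section{Arens-Michael envelopes}

\subsection{A flatness lemma}\label{flat}

The proof of the next result adapts the method of Berthelot \cite[\S3.5]{Be} and Emerton \cite[\S5.3]{Em}. We formulate it for graded rings so that no PBW basis is required.

\begin{lem}
Let $B=\bigoplus_{m\geq0}B_m$ be a Noetherian graded $R$-algebra without $\pi$-torsion, and let $\sigma$ be the endomorphism which multiplies $B_m$ by $\pi^m$. Then $\sigma:\widehat{B_L}\to\widehat{B_L}$ is flat.
\end{lem}

\begin{proof}
Put $G_j=\bigoplus_m\pi^{\max(m-j,0)}B_m$ for $j\geq0$. This is an exhaustive ring filtration of $B$ with $G_0=\sigma(B)\cong B$ and $\pi^jG_j\subseteq G_0$. So $C=\bigcup_j\widehat{G_j}$ is a filtered subring of $\widehat{G_0}\otimes_RL$ which spans it. Moreover $C/\pi^nC=\varinjlim G_j/\pi^nG_j=B/\pi^nB$, so $\widehat C=\widehat B$. The map in the statement is therefore obtained from $C\to\widehat C$ by inverting $\pi$, and it suffices to show that $\gr C$ is Noetherian.

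We have $\gr_0C=\widehat{G_0}$, and $\gr_jC\cong\bigoplus_{m\geq j}B_m/\pi B_m$ for $j\geq1$. So the ideals $\gr_{>0}C$ and $\pi\gr C$ intersect in zero. The quotient by the first is $\widehat{G_0}$, which is Noetherian. The quotient by the second is
$$\bigoplus_{m\geq j\geq0}(B_m/\pi B_m)\,y^jz^{m-j}.$$
This is the degree zero part of the Noetherian $\Z$-graded ring $(B/\pi B)[y,z]$, where $y$ and $z$ have degree $-1$, so it is Noetherian too. Hence so is $\gr C$.
\end{proof}

\subsection{Fr\'echet-Stein structures}\label{FS}

Fix a model $A$ and abbreviate
$$D_n=\widehat{\D_{A_n,L}},\qquad U_n^\lambda=\widehat{U_{A_n}^\lambda},\qquad\LL_n=\LL_{A_n}.$$
The algebra $U_n^\lambda$ is the completion of $U_q^\lambda$ for the gauge seminorm of the image of $A_n$. By section \ref{models}, every submultiplicative seminorm is continuous for one of these. Hence $\wideparen{U_q^\lambda}=\varprojlim U_n^\lambda$. We put $\wideparen{\D}=\varprojlim D_n$.

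\begin{prop}
The maps $D_{n+1}\to D_n$ and $U_{n+1}^\lambda\to U_n^\lambda$ are flat with dense image. Thus $\wideparen\D$ and $\wideparen{U_q^\lambda}$ are Fr\'echet-Stein algebras in the sense of \cite[\S3]{ST}.
\end{prop}

\begin{proof}
Density is clear. Let $B=\widetilde\D$, which is Noetherian by Proposition \ref{noeth}. Evaluation at $t=\pi^n$ maps $B$ onto $\D_{A_n}$. After inverting $\pi$, its kernel is generated by the central element $t-\pi^n$. Hence $D_n=\widehat{B_L}/(t-\pi^n)$. The map $D_{n+1}\to D_n$ is induced by $\sigma$, and $\sigma(t-\pi^{n+1})=\pi(t-\pi^n)$. So it is a base change of the flat map of Lemma \ref{flat}. The same argument with $B=\widetilde A$ shows that $\widehat{A_{n+1,L}}\to\widehat{A_{n,L}}$ is flat. It remains so after dividing by the centrally generated ideal $(\ker\chi_\lambda)$.
\end{proof}

\subsection{Coadmissible $D$-modules}\label{coad}

\begin{definition}
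A \emph{coadmissible $\lambda$-twisted $D$-module} $\M$ is a sequence of objects $\M_n\in\coh(\widehat{\D_{A_n}^\lambda})$, together with continuous $\D_q$-linear maps $\M_{n+1}\to\M_n$ which induce isomorphisms $D_n\otimes_{D_{n+1}}\M_{n+1}\cong\M_n$. We identify it with the coadmissible $\wideparen\D$-module $\varprojlim\M_n$, equipped with its $\D_q$-action. Its space of $\beta$-invariants is $\Gamma(\M)=\varprojlim\Gamma(\M_n)$.
\end{definition}

By Proposition \ref{FS} these form an abelian category, in which kernels and cokernels are computed level by level. Each $X\in\Ol$ gives an object $\wideparen\LL X=(\LL_nX)_n$, and we put $\wideparen{\D_q^\lambda}=\wideparen\LL M_\lambda$.

\begin{proof}[Proof of Theorem \ref{thmC}]
The first assertion follows from Proposition \ref{FS} and Theorem \ref{thmA}.

Let $\lambda$ be dominant and let $\M$ be coadmissible. Proposition \ref{generators} gives an exact sequence $\LL_{n+1}X'\to\LL_{n+1}X\to\M_{n+1}\to0$ with $X,X'\in\Ol$. Tensoring with $D_n$ gives an exact sequence $\LL_nX'\to\LL_nX\to\M_n\to0$, whose maps are $\D_q$-linear by density. Since $\Gamma$ is exact at both levels, (\ref{sections}) and the Five Lemma give
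$$\Gamma(\M_{n+1})\otimes_{U_{n+1}^\lambda}U_n^\lambda\cong\Gamma(\M_n).$$
So $\Gamma(\M)$ is coadmissible. By \cite[\S3]{ST}, the inverse limit is an exact equivalence between such systems and coadmissible modules. Hence $\Gamma$ is exact.

In the other direction, let $N=\varprojlim N_n$ be a coadmissible right $\wideparen{U_q^\lambda}$-module. A finite presentation of $N_{n+1}$ shows that $D_n\otimes_{D_{n+1}}\loc_\lambda(N_{n+1})\cong\loc_\lambda(N_n)$. So the $\loc_\lambda(N_n)$ form a coadmissible $\lambda$-twisted $D$-module. If $\lambda$ is regular and dominant, then the unit and counit are isomorphisms at every level. This is Theorem \ref{thmB} when $\lambda$ is bounded on $A_n$, and otherwise both categories are zero. Thus $\Gamma$ is an equivalence.

For the converses, recall that $\lambda$ is bounded on $A_n$ for large $n$. If $\lambda$ is not dominant, choose a non-split surjection $X\to M_\lambda$ in $\Ol$. Then $\wideparen\LL X\to\wideparen{\D_q^\lambda}$ is an epimorphism, but the section $1$ does not lift, by Proposition \ref{obstruction}(i). If $\lambda$ is dominant and not regular, then the module $X$ of Proposition \ref{obstruction}(ii) has $\wideparen\LL X\neq0$ and $\Gamma(\wideparen\LL X)=0$.
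\end{proof}

\begin{remark}
The envelope $\wideparen{U_q}$ of \cite{D2} is defined by the subalgebras $U_{(n)}$ generated by the $\pi^nE_i$, $\pi^nF_i$ and $K_\mu$. Suppose that $\lambda$ has values in $R^\times$. For each $n$ and all large $n'$ we have $A_{n'}\subseteq U_{(n)}$. Also $U_{(n')}$ preserves $A_nv_\lambda$, because the $K_\mu$ do and $U_q=\Uf U_q^0$. So the families $U_{(n)}v_\lambda$ and $A_nv_\lambda$ are cofinal in one another, and the twisted operators built from $\wideparen{U_q}$ form the same object $\wideparen{\D_q^\lambda}$. By Theorem \ref{thmC}, the algebra that a localisation theorem for $\wideparen{U_q}$ has to involve is therefore $\wideparen{U_q^\lambda}$.
\end{remark}

\end{document}
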